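\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zj}[1]{\emptyset^{(#1)}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ock}{\omega_1^{\mathrm{CK}}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{The Slaman--Wehner theorem through the hyperarithmetic hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harrison-Trainor showed that the non-arithmetic degrees are a degree spectrum. We find all levels of the hyperarithmetic hierarchy at which such a theorem holds. For $1\leq\lambda\leq\ock$, the sets not computable from any $\zj{\alpha}$ with $\alpha<\lambda$ form a degree spectrum if and only if $\lambda$ is $1$, $2$, $\omega$, or $\omega^\delta$ for a limit ordinal $\delta$. In each infinite case, including the arithmetic one, the structure can be a linear order. We also find the optimal bounds: the least $\beta$ for which some structure has no $\zj{\alpha}$-computable copy, but has an $X$-computable copy for every $X\nleq_T\zj{\beta}$, is $2\alpha-1$ for finite $\alpha\geq1$ and $\alpha\cdot\omega$ for infinite $\alpha$.
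\end{abstract}

\section{Introduction}

A countable graph, group, or linear order can be presented on the natural numbers in many ways, and a basic aim of computable structure theory is to understand which oracles can present it. The answer is recorded by its \emph{degree spectrum}, the class of sets $X\subseteq\N$ which compute a copy of the structure. To show that a given class is a degree spectrum one needs a single well-designed structure. To show that it is not, one must deal with all structures at once, including those of very high Scott rank, and few methods for doing so are known.

In this paper we develop such a method for non-meager spectra. We use it to determine how far Harrison-Trainor's theorem on the non-arithmetic degrees \cite{HT} extends, and we give constructions which match the resulting bounds at every computable ordinal.

The rest of the introduction states the results and describes the method. In Section \ref{sec:names} we compute the back-and-forth types of a structure from its generic copies, and in Section \ref{sec:game} we set up a game for building copies from these types. Section \ref{sec:applications} applies the game to obtain the lower bounds. Section \ref{sec:constructions}, which can be read independently, contains the constructions. Section \ref{sec:final} puts the two halves together.

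\subsection{Levels of the hyperarithmetic hierarchy}

For $1\leq\lambda\leq\ock$, consider the Turing ideal
\[ I_\lambda=\{X: X\leq_T\zj{\alpha}\text{ for some }\alpha<\lambda\}. \]
The complement of $I_\lambda$ is a degree spectrum for $\lambda=1$ by Slaman \cite{Slaman} and Wehner \cite{Wehner}, for $\lambda=2$ by Kalimullin \cite{Kal}, and for $\lambda=\ock$ by Greenberg, Montalb\'an, and Slaman \cite{GMS}, who asked which other countable ideals have this property. Andrews, Cai, Kalimullin, Lempp, Miller, and Montalb\'an \cite{ACKLMM} showed that it fails for $3\leq\lambda<\omega$. Harrison-Trainor \cite{HT} proved that it holds for $\lambda=\omega$, using his unfriendly jump inversions.

Andrews, Gonzalez, and Zhu \cite{AGZ} have since extended unfriendly jump inversions to all computable ordinals, with applications to Scott analysis. One might therefore expect Harrison-Trainor's theorem to hold at every limit level. In fact the next level at which it holds is $\omega^\omega$.

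\begin{theorem}\label{thm:levels}
Let $1\leq\lambda\leq\ock$. The complement of $I_\lambda$ is a degree spectrum if and only if $\lambda\in\{1,2,\omega\}$ or $\lambda=\omega^\delta$ for a limit ordinal $\delta$. For each infinite such $\lambda$ it is the degree spectrum of a linear order.
\end{theorem}

\noindent In particular, there is a linear order whose degree spectrum consists of the non-arithmetic sets. The positive result at the ordinals $\omega^\delta$ follows the method of \cite{GMS}. Most of our work goes into the negative direction.

\subsection{Optimal bounds}

The key lemma of \cite[Section 5]{HT} gives a structure with no $\zj{n}$-computable copy, but with a copy computable from every $X\nleq_T\zj{2n}$. By \cite{ACKLMM}, one cannot replace $2n$ by $n$ when $n\geq2$. For infinite $\alpha$, the spectra of non-low$_\beta$ degrees \cite{GHKMMS,GMS} give such a structure with $\alpha$ and $\alpha\cdot\omega$ in place of $n$ and $2n$. We find the exact bound in all cases. Define
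\[ \alpha^*=\begin{cases} 0&\alpha=0,\\ 2\alpha-1&1\leq\alpha<\omega,\\ \alpha\cdot\omega&\alpha\geq\omega.\end{cases} \]

\begin{theorem}\label{thm:bounds}
For computable ordinals $\alpha$ and $\beta$, the following are equivalent:
\begin{enumerate}
\item There is a structure with no $\zj{\alpha}$-computable copy which has an $X$-computable copy for every $X\nleq_T\zj{\beta}$.
\item $\beta\geq\alpha^*$.
\end{enumerate}
\end{theorem}

\subsection{Arbitrary ideals}

The negative halves of both theorems come from a restriction on all non-meager spectra.

\begin{theorem}\label{thm:split}
Let $\mc{M}$ be a structure with non-meager degree spectrum, and suppose that $Y$ computes no copy of $\mc{M}$.
\begin{enumerate}
\item If $Y\geq_T\zj{n}$, where $2\leq n<\omega$, then $Y^{(n-1)}$ is Turing equivalent to the join of four sets, none of which computes a copy of $\mc{M}$.
\item If $Y\geq_T\zj{\alpha}$, where $\omega\leq\alpha<\ock$, then $Y^{(\alpha\cdot\omega)}$ is Turing equivalent to the join of two sets, neither of which computes a copy of $\mc{M}$.
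\end{enumerate}
\end{theorem}

This applies to ideals other than the $I_\lambda$. The \emph{height} of a Turing ideal $I$ is the greatest $\lambda\leq\ock$ with $I_\lambda\subseteq I$.

\begin{theorem}\label{thm:ideals}
Let $I$ be a Turing ideal whose complement is a degree spectrum. Then its height $\lambda$ is one of the ordinals listed in Theorem \ref{thm:levels}. If $\lambda>2$, then $I$ is closed under the $\alpha$th jump for every $\alpha<\lambda$.
\end{theorem}

\noindent So among such ideals, the arithmetic sets form the least one containing $\emptyset''$, and $I_{\omega^\omega}$ is the least one containing $\zj{\omega}$. We determine the possible heights, but we do not classify the ideals of each height.

\subsection{The method}

If $\mc{M}$ has non-meager spectrum, then about $2\xi$ jumps of $\emptyset$ suffice to understand its $\xi$-back-and-forth types, whatever its Scott rank. An oracle $Y$ with a head start of some number of jumps can run an iterated priority argument for as long as $Y^{(\xi)}$ understands the $(\xi+1)$-types. A finite head start is lost at the rate of one jump per level, while an infinite head start $\alpha$ lasts until level $\alpha\cdot\omega$. We use this to turn a copy computed by a suitable generic set into a copy computed by $Y$.

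Several ingredients come from earlier work. The case $n=2$ of Theorem \ref{thm:split} is essentially in \cite{ACKLMM}, from which we take the use of Robinson low guessing. Gonzalez, Harrison-Trainor, and Knight \cite{GHK} recover a structure of bounded Scott rank from its tree of tuples using finitely many workers, who use the symmetric back-and-forth relations and pass down modified requests. Our successor step has the same mechanism. The game format and the names of the players follow Montalb\'an's game metatheorem \cite{Mon2}. At limit levels we use the recursion theorem as in Harrington's work on McLaughlin's conjecture \cite{HG}.

\subsection{Conventions}

Structures are countable and have computable languages. In each argument the ordinals lie below a fixed computable ordinal, presented by Cantor normal forms, and jumps are iterated along this presentation. At limits $Y^{(\eta)}=\bigoplus_{\xi<\eta}Y^{(\xi)}$. We have $(Y^{(\xi)})^{(\zeta)}\equiv_TY^{(\xi+\zeta)}$ uniformly. We identify pairs with their codes, and assume $x,y\leq\langle x,y\rangle$.

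\section{Computing back-and-forth types from generic copies}\label{sec:names}

Throughout Sections \ref{sec:names}--\ref{sec:applications}, fix a structure $\mc{M}$ with non-meager degree spectrum. Every degree spectrum is that of an infinite graph (see \cite{Mon1}), so we assume that $\mc{M}$ is an infinite graph. Tuples may contain repetitions.

\begin{definition}
The symmetric back-and-forth relations between tuples of equal length are defined as follows.
\begin{enumerate}
\item $(\mc{A},\bar a)\sim_0(\mc{B},\bar b)$ if $\bar a$ and $\bar b$ satisfy the same atomic formulas, including equalities.
\item $(\mc{A},\bar a)\sim_{\xi+1}(\mc{B},\bar b)$ if for every $\bar c$ there is $\bar d$, and for every $\bar d$ there is $\bar c$, such that $(\mc{A},\bar a\bar c)\sim_\xi(\mc{B},\bar b\bar d)$.
\item For a limit $\eta$, the relation $\sim_\eta$ is the intersection of the $\sim_\xi$ for $\xi<\eta$.
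\end{enumerate}
\end{definition}

\noindent These equivalence relations become finer as $\xi$ increases. They are preserved by permuting or deleting coordinates in the same way on both sides.

For each $e$, the set of $G$ such that $\Phi_e^G$ is a copy of $\mc{M}$ with domain $\N$ is analytic, and so has the Baire property. One of these sets is non-meager, hence comeager above some string. Prefixing that string to the oracle gives a functional $\Gamma$ such that $\Gamma^G\cong\mc{M}$ for comeager many $G$. For each $\bar a$, the map taking such a $G$ to the isomorphism type of $(\Gamma^G,\bar a)$ has countably many values and analytic fibres, so it is locally constant on a comeager set. Thus we can fix a comeager set $\mc{G}$ such that $\Gamma^G\cong\mc{M}$ for all $G\in\mc{G}$, and
\begin{itemize}
\item[$(*)$] for all $G\in\mc{G}$ and all $\bar a$ there is $\sigma\prec G$ such that $(\Gamma^H,\bar a)\cong(\Gamma^G,\bar a)$ whenever $\sigma\prec H\in\mc{G}$.
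\end{itemize}

\begin{definition}
A \emph{name} is a pair $p=(\sigma,\bar a)$ such that $\Gamma^\sigma$ gives the atomic diagram of $\bar a$ within $|\sigma|$ steps. Its \emph{instances} are the pairs $(\Gamma^G,\bar a)$ with $\sigma\prec G\in\mc{G}$. We write $p\sim_\xi q$ if every instance of $p$ is $\sim_\xi$-equivalent to every instance of $q$. We call $p$ a \emph{$\xi$-name} if $p\sim_\xi p$.
\end{definition}

The length $|p|$ and the entries of $p=(\sigma,\bar a)$ are those of $\bar a$. For a set $D$ of coordinates, $p\res D=(\sigma,\bar a\res D)$, where a number $m$ stands for $\{0,\ldots,m-1\}$. We write $(\tau,\bar b)\sqsupseteq(\sigma,\bar a)$ if $\tau$ extends $\sigma$ and $\bar b$ extends $\bar a$. If also $\bar b=\bar a$, we call $(\tau,\bar b)$ a \emph{refinement} of $(\sigma,\bar a)$. On names, $\sim_\xi$ is symmetric and transitive, and it is preserved by refining either side. In particular $p\sim_\xi q$ implies that both are $\xi$-names.

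When a copy $\mc{B}$ of $\mc{M}$ is given, we extend this terminology to tuples $\bar b\in\mc{B}$. The only instance of $\bar b$ is $(\mc{B},\bar b)$, its only refinement is itself, and its extensions are the tuples extending it. A finite map $f$ from coordinates to $\mc{B}$ is identified with the tuple of its values.

\begin{lemma}\label{lem:transfer}
Let $\xi<\eta$.
\begin{enumerate}
\item Every name has a refinement which is a $\xi$-name. For every $\bar b\in\mc{B}$ there is a name $p\sim_\xi\bar b$.
\item If $r\sim_\xi r$ and $p\sim_\eta r\res|p|$, then there is $p^*\sqsupseteq p$ with $p^*\sim_\xi r$. Here $p$ and $r$ may be names or tuples.
\item If $r$ is a $\xi$-name and $f\sim_\eta r\res\dom f$, then there is a tuple $\bar b\supseteq f$ with $\bar b\sim_\xi r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $(*)$ and the fact that $\Gamma^G\cong\mc{B}$ for $G\in\mc{G}$. For (2), choose instances of $p$ and $r$, and extend the first to a tuple which is $\sim_\xi$-equivalent to the second. If $p$ is a name, use $(*)$ to lengthen its string until all instances of the extension are isomorphic to the chosen one. Part (3) is (2) after permuting coordinates.
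\end{proof}

Note that $f\sim_\eta r\res\dom f$ always holds when $f$ is empty. For finite $m$ let $\widehat m=2m$, and for a limit $\eta$ let $\widehat{\eta+m}=\eta+2m+1$.

\begin{lemma}\label{lem:complexity}
The relation $\sim_\xi$ on names is computable from $\zj{\widehat\xi}$. If $\mc{B}$ is $X$-computable, then $\sim_\xi$ on names and tuples of $\mc{B}$ is computable from $X^{(\widehat\xi)}$. Both statements are uniform in $\xi$.
\end{lemma}
\begin{proof}
We use effective transfinite recursion. The case $\xi=0$ is clear. At a limit $\eta$ the relation is $\Pi^0_1$ in the $\eta$th jump. For the successor step it suffices to show, for $|p|=|q|$, that $p\sim_{\xi+1}q$ is equivalent to the following condition, which is $\Pi^0_2$ in $\sim_\xi$:
\begin{itemize}
\item[$(\dagger)$] for every $p'\sqsupseteq p$ with $p'\sim_\xi p'$ and every refinement $\tilde q$ of $q$, there is $q'\sqsupseteq\tilde q$ with $q'\sim_\xi p'$; and likewise with $p$ and $q$ interchanged.
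\end{itemize}
If $p\sim_{\xi+1}q$, then $\tilde q\sim_{\xi+1}p'\res|p|$, and Lemma \ref{lem:transfer}(2) gives $q'$.

Conversely, assume $(\dagger)$. Take instances $(\mc{A},\bar a)$ of $p$ and $(\mc{C},\bar c)$ of $q$, and let $\bar a'\in\mc{A}$. By $(*)$ there are $p'\sqsupseteq p$ whose instances are all isomorphic to $(\mc{A},\bar a\bar a')$, and a refinement $\tilde q$ of $q$ whose instances are all isomorphic to $(\mc{C},\bar c)$. Any instance of the resulting $q'$ yields $\bar c'$ with $(\mc{A},\bar a\bar a')\sim_\xi(\mc{C},\bar c\bar c')$. The other half is symmetric.
\end{proof}

\section{A game for building copies}\label{sec:game}

Fix an oracle $Y$. We define a game whose outcome is a graph, and show that strategies which use jumps of $Y$ have plays with $Y$-computable outcomes. Because we will use the recursion theorem, we must allow strategies which diverge or break the rules.

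\subsection{The game}

Let $\vec\xi=(\xi_0\leq\xi_1\leq\cdots)$ be a computable sequence of ordinals. In the game $G(\vec\xi)$, the position at the start of round $n$ is a $\xi_n$-name $q_n$.
\begin{enumerate}
\item The \emph{engineer} plays a pair $(p,a)$, where $p$ is a name with $p\sim_{\xi_n}q_n$ and $a\in\N$.
\item The \emph{extender} replies with a $\xi_{n+1}$-name $q_{n+1}\sqsupseteq p$ which is longer than $p$ and has last entry $a$.
\end{enumerate}
A reply always exists. If $\vec\xi$ is constant with value $\xi$ we write $G(\xi)$.

A \emph{strategy} is any program $\Sigma$, which on input $(q_0,\ldots,q_n)$ is run with oracle $Y^{(\xi_n)}$. A \emph{run} of $\Sigma$ is a sequence of positions in which, whenever $q_{n+1}$ is present, $\Sigma(q_0,\ldots,q_n)$ is a legal move for the engineer and $q_{n+1}$ is a legal reply. A \emph{play} is a maximal run. So a play is either infinite or ends where $\Sigma$ fails to give a legal move. A strategy is \emph{total} if all its plays are infinite.

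A play is \emph{effective} if some program computes $q_{n+1}$ from $n$ and $Y^{(\xi_n)}$ whenever $q_{n+1}$ exists. This program together with $q_0$ is an \emph{index} for the play.

In an infinite play, the atomic types of the $q_n$ cohere to an atomic type in variables $x_0,x_1,\ldots$, the \emph{outcome}. After identifying the variables which it declares equal, the outcome describes a graph.

\begin{definition}
A \emph{reduction} of a game $G$ to a game $G'$ consists of two computable operations on indices.
\begin{enumerate}
\item The first takes each strategy $\Sigma$ for $G$ to a strategy $\Sigma^\downarrow$ for $G'$.
\item The second takes $\Sigma$ and an effective play $P$ of $\Sigma^\downarrow$, whose first position is also a legal first position in $G$, to an effective play $P^\uparrow$ of $\Sigma$ with the same first position.
\end{enumerate}
We require that if $P^\uparrow$ is infinite, then $P$ is infinite and has the same outcome. The reduction is \emph{total} if $\Sigma^\downarrow$ is total for every $\Sigma$.
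\end{definition}

\noindent Reductions can be composed. We say that an oracle \emph{knows level $\eta$} if it computes $\sim_\gamma$ on names uniformly in $\gamma\leq\eta$. Such an oracle can find the first refinement of a given name to an $\eta$-name. We search by increasing length of the string, so this operation fixes $\eta$-names.

\subsection{Reducing the level}

The next three lemmas are uniform in all their data.

\begin{lemma}\label{lem:approx}
Suppose that either $\eta=\zeta+1$ and $\vec\xi$ is constantly $\zeta$, or $\vec\xi$ is strictly increasing with limit $\eta$. If $Y^{(\xi_0)}$ knows level $\eta$, then there is a total reduction of $G(\eta)$ to $G(\vec\xi)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a strategy for $G(\eta)$. There are guesses $\Sigma_s(\pi)$, uniformly computable from $Y^{(\xi_s)}$ and possibly equal to ``no value'', such that if $\Sigma(\pi)$ converges then $\Sigma_s(\pi)=\Sigma(\pi)$ for all large $s$. In the successor case use the usual approximation to the jump. In the limit case run $\Sigma$ for $s$ steps, allowing queries only to the columns $Y^{(\gamma)}$ with $\gamma\leq\xi_s$.

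We describe $\Sigma^\downarrow$. Write $r_s$ for the position in round $s$ of $G(\vec\xi)$, and $c_s$ for its first refinement to an $\eta$-name. The strategy keeps a list $u_0,v_0,u_1,\ldots,v_{m-1},u_m$ of positions $u_j$ and moves $v_j$ obeying the rules of $G(\eta)$. Initially the list is just $u_0=c_0$. At the start of round $s$ we will have
\begin{equation}\label{eq:inv}
c_s\res|u_j|\sim_\eta u_j\qquad\text{for all }j\leq m.
\end{equation}
In round $s$, let $j$ be least such that $j=m$ or $\Sigma_s(u_0,\ldots,u_j)\neq v_j$. Delete everything after $u_j$.
\begin{itemize}
\item Suppose $\Sigma_s(u_0,\ldots,u_j)$ is a pair $(p,a)$ with $p\sim_\eta u_j$. By \eqref{eq:inv} and Lemma \ref{lem:transfer}(2), we can find $p^*\sqsupseteq p$ with $p^*\sim_{\xi_s}c_s$. Play $(p^*,a)$. After the reply, append $v_j=(p,a)$ and $u_{j+1}=c_{s+1}$ to the list.
\item Otherwise, play $(c_s,0)$ and append nothing.
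\end{itemize}
Both moves are legal. In the first case $u_{j+1}$ is a legal reply to $v_j$. In both cases $c_{s+1}\res|u_j|\sim_\eta c_s\res|u_j|$, so \eqref{eq:inv} is maintained. Thus $\Sigma^\downarrow$ is total.

Let $P$ be an effective play of $\Sigma^\downarrow$ starting at an $\eta$-name. Then $u_0=r_0$ is never deleted. Suppose that $u_0,\ldots,u_j$ are eventually permanent and that $\Sigma(u_0,\ldots,u_j)$ is a legal move. Once the guesses at this move have settled, it becomes the permanent value of $v_j$, and $u_{j+1}$ is permanent too. So the permanent positions, up to the first failure of $\Sigma$ if there is one, form a play $P^\uparrow$ of $\Sigma$. If it is infinite, it has the same outcome as $P$ by \eqref{eq:inv}.

Finally, $P^\uparrow$ is effective. In the successor case the construction along $P$ is $Y^{(\zeta)}$-computable, so $Y^{(\eta)}$ can search for a round after which $u_j$ is never deleted. In the limit case the construction is $Y^{(\eta)}$-computable and nothing is ever deleted.
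\end{proof}

\begin{lemma}\label{lem:flatten}
Let $\vec\xi$ be strictly increasing. Suppose that, uniformly in $n$, the oracle $Y^{(\xi_n)}$ knows level $\xi_{n+1}$ and there is a total reduction of $G(\xi_{n+1})$ to $G(\xi_n)$. Then there is a reduction of $G(\vec\xi)$ to $G(\xi_0)$ which takes total strategies to total strategies.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a strategy for $G(\vec\xi)$. By the recursion theorem we define, uniformly in a sequence of names $\pi=(q_0,\ldots,q_n)$, a strategy $\Sigma_\pi$ for $G(\xi_n)$ satisfying
\begin{align*}
\Sigma_\pi(r_0)&=\Sigma(\pi),\\
\Sigma_\pi(r_0,r_1,\ldots,r_k)&=(\Sigma_{\pi q})^\downarrow(q,r_2,\ldots,r_k)\qquad(k\geq1).
\end{align*}
Here $q$ is the first refinement of $r_1$ to a $\xi_{n+1}$-name, and the arrow is the given reduction of $G(\xi_{n+1})$ to $G(\xi_n)$. A move in $G(\xi_n)$ is legal at $r_1$ exactly when it is legal at $q$. Since the given reductions are total, it follows that if $\Sigma(\pi)$ is a legal move, then every play of $\Sigma_\pi$ starting at $q_n$ is infinite.

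Let $\Sigma^\downarrow$ follow $\Sigma_{(q_0)}$ when the first position is $q_0$. It is total if $\Sigma$ is.

Let $P=P_0$ be an effective play of $\Sigma^\downarrow$ starting at $q_0$. Suppose we have defined a run $\pi=(q_0,\ldots,q_n)$ of $\Sigma$ and an effective play $P_n$ of $\Sigma_\pi$ starting at $q_n$. If $\Sigma(\pi)$ is not a legal move, then $\pi$ is a play and we are done. Otherwise $P_n=(q_n,r_1,r_2,\ldots)$ is infinite. Let $q_{n+1}$ be the first refinement of $r_1$ to a $\xi_{n+1}$-name; this is a legal reply to $\Sigma(\pi)$. Then $(q_{n+1},r_2,\ldots)$ is an effective play of $(\Sigma_{\pi q_{n+1}})^\downarrow$, and we set $P_{n+1}=(q_{n+1},r_2,\ldots)^\uparrow$.

Let $P^\uparrow=(q_0,q_1,\ldots)$. An index for $P_n$ can be computed from $q_0,\ldots,q_n$, and then $Y^{(\xi_n)}$ computes $q_{n+1}$. So $P^\uparrow$ is an effective play. If it is infinite, then all the $P_n$ are infinite, and hence they all have the same outcome. This outcome extends the atomic type of each $q_n$, and so it is the outcome of $P^\uparrow$.
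\end{proof}

\begin{lemma}\label{lem:transfinite}
If $\xi<\eta$ and $Y^{(\xi)}$ knows level $\eta$, then there is a total reduction of $G(\eta)$ to $G(\xi)$.
\end{lemma}
\begin{proof}
Use effective transfinite recursion on $\eta$, for all $\xi$ at once. If $\eta=\zeta+1$, apply Lemma \ref{lem:approx} and, if $\xi<\zeta$, compose with the total reduction of $G(\zeta)$ to $G(\xi)$. If $\eta$ is a limit, choose $\xi=\xi_0<\xi_1<\cdots$ with limit $\eta$. Lemma \ref{lem:approx} gives a total reduction of $G(\eta)$ to $G(\vec\xi)$. The recursion supplies the hypotheses of Lemma \ref{lem:flatten}, and the composite reduction is total.
\end{proof}

\begin{theorem}\label{thm:game}
Let $G$ be one of the following games:
\begin{enumerate}
\item $G(m)$, where $m<\omega$ and $Y^{(j)}\geq_T\zj{2j+2}$ for all $j<m$;
\item $G(\vec\xi)$, where $0=\xi_0<\xi_1<\cdots$ and $Y^{(\xi_n)}\geq_T\zj{\widehat{\xi_{n+1}}}$ uniformly in $n$.
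\end{enumerate}
From any strategy $\Sigma$ for $G$ we can compute an index for an effective play $P_\Sigma$ of $\Sigma$ such that, if $P_\Sigma$ is infinite, its outcome is $Y$-computable.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:complexity} and \ref{lem:transfinite}, together with Lemma \ref{lem:flatten} in case (2), $G$ reduces to $G(0)$. Let $P$ be the play of $\Sigma^\downarrow$ which starts at the empty name and in which the extender always gives the least legal reply. It is computed by $Y$. Take $P_\Sigma=P^\uparrow$.
\end{proof}

\section{Applications}\label{sec:applications}

We now prove Theorem \ref{thm:split}. We will find sets $X$ with the required join such that, if any one of them computes a copy of $\mc{M}$, then so does $Y$.

\subsection{Pairs of generic sets}

If $X$ is $1$-generic relative to $H$, then $(X\oplus H)'\leq_TX\oplus H'$ by a fixed procedure. So by effective transfinite recursion, if $X$ is $1$-generic relative to $\zj{\zeta}$ for all $\zeta<\theta$, then
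\begin{equation}\label{eq:GL}
X^{(\zeta)}\leq_TX\oplus\zj{\zeta}\qquad\text{uniformly in }\zeta\leq\theta.
\end{equation}

\begin{lemma}\label{lem:generic}
Suppose that $H_n'\leq_TC_n\leq_TC_{n+1}$ uniformly in $n$. There are sets $X_0$ and $X_1$ with $X_0\oplus X_1\equiv_T\bigoplus_nC_n$ such that each $X\in\{X_0,X_1\}$ has the following properties:
\begin{enumerate}
\item $X$ is $1$-generic relative to every $H_n$.
\item There are strings $\rho_n\prec X$, uniformly computable from $C_n$, such that for $e\leq n$, if $\Phi_e^{X\oplus H_n}(n)$ converges then so does $\Phi_e^{\rho_n\oplus H_n}(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build initial segments $\tau_0$ and $\tau_1$ of equal length. At stage $n$, consider the $e$th $H_m$-c.e.\ set of strings for $e,m\leq n$, and the sets $\{\rho:\Phi_e^{\rho\oplus H_n}(n)\text{ converges}\}$ for $e\leq n$. For each of these sets and each $i\leq1$ in turn, if some $\tau_i\tau$ lies in the set, append one such $\tau$ to both strings. Then, where $n=\langle m,x\rangle$, append the bit $C_m(x)$ to $\tau_0$ and the opposite bit to $\tau_1$.

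The construction through stage $n$ is uniformly $C_n$-computable. Taking $\rho_n$ to be the string at the end of stage $n$, we get (1) and (2). The sets $X_0$ and $X_1$ differ exactly at the coding bits, so their join computes $\bigoplus_nC_n$.
\end{proof}

\subsection{Finite levels}

\begin{proposition}\label{prop:finite}
Let $k\geq1$, $Y\geq_T\zj{k+1}$, and $Z=Y^{(k-1)}$. Suppose that $W$ is c.e.\ in $Z$, that $(W\oplus Z)'\leq_TZ'$, and that $X^{(2k)}\leq_TW\oplus Z$. If $X$ computes a copy of $\mc{M}$, then so does $Y$.
\end{proposition}
\begin{proof}
Let $\mc{B}$ be an $X$-computable copy with domain $\N$. For $j\leq k-1$ we have $Y^{(j)}\geq_T\zj{2j+2}$. So Theorem \ref{thm:game} applies to $G(k-1)$, and $Z$ knows level $k$. We will give a strategy $\Sigma$ for this game such that $P_\Sigma$ is infinite and its outcome describes $\mc{B}$.

By Lemma \ref{lem:complexity} there is a functional $\Theta$ such that $\Theta^{W\oplus Z}$ decides whether $p\sim_k\bar b$, for names $p$ and tuples $\bar b\in\mc{B}$. Let $W[t]$ be a $Z$-computable enumeration of $W$. A binary string $w$ is \emph{true} if $w\prec W$. It is \emph{refuted} at time $t$ if $w(x)=0$ for some $x\in W[t]$. A string which is an initial segment of some $W[t]$ is true if and only if it is never refuted. By lowness and the limit lemma, there is a $Z$-computable function $g(i,t)$ whose limit in $t$ is $1$ if the $i$th $Z$-c.e.\ set of strings contains a true string, and $0$ otherwise.

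While computing its moves, $\Sigma$ will \emph{test} certain strings \emph{for} certain numbers $\nu$. By the recursion theorem, $\Sigma$ may use an index for $P_\Sigma$. It can therefore compute a $Z$-c.e.\ index $i_\nu$ for the set of strings which it tests for $\nu$ when run along $P_\Sigma$, one round after another.

\medskip
\noindent\textit{The strategy.} We keep a stack $f_0\subseteq\cdots\subseteq f_j$ of finite maps from coordinates to $\mc{B}$. Each entry has a serial number and a binary string, its \emph{use}. Initially the only entry is $f_0=\emptyset$, with serial number $0$ and empty use.

Suppose that the position is $r$ and the top entry is $f_j$. A \emph{candidate} at time $t$ is a triple $(\bar b,p,w)$ with code at most $t$, where $\bar b\supseteq f_j$ is a tuple of length $|r|$ and $p$ is a $k$-name of length $|r|+1$, such that
\begin{itemize}
\item[(i)] $p\res|r|\sim_{k-1}r$ and $p\res\dom f_j\sim_kr\res\dom f_j$;
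\item[(ii)] $w\prec W[t]$, and $\Theta^{w\oplus Z}$ asserts within $t$ steps that $p\sim_k\bar b^\frown j$.
\end{itemize}
In (ii) we view $j$ as an element of $\mc{B}$. Being a candidate is $Z$-decidable. In round $s$, we begin with no candidate and do the following for $t=s,s+1,\ldots$.
\begin{enumerate}
\item If some entry has a use which is refuted at time $t$, remove the lowest such entry and all entries above it. Discard the current candidate if an entry was just removed or if its own string is refuted. Let $f_j$ now be the top entry and $\nu$ its serial number.
\item If we hold no candidate and one exists, take the least one and test its string for $\nu$.
\item If we hold a candidate $(\bar b,p,w)$ and $g(i_\nu,t)=1$, end the round by playing $(p\res|r|,a)$, where $a$ is the last entry of $p$. After the reply $r'$, push
\[ f_{j+1}=\bar b\cup\{|r'|-1\mapsto j\} \]
onto the stack, with use $w$ and serial number $s+1$.
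\end{enumerate}
Any move made is legal by (i). The following claims concern the play $P_\Sigma$.

\begin{claim}\label{cl:correct}
If $f$ is on the stack at position $r$ and has true use, then $f\sim_kr\res\dom f$.
\end{claim}
\begin{proof}
This is clear for $f_0$. When $f$ is pushed, $r'\res\dom f$ refines $p$, and $p\sim_kf$ by (ii). If $f$ survives a later round, leading from $r$ to $r'$, then it is contained in the top entry used in that round. So (i) gives $r'\res\dom f\sim_kr\res\dom f$.
\end{proof}

\begin{claim}\label{cl:ends}
Every round ends.
\end{claim}
\begin{proof}
Suppose not. During the round the stack stabilizes, and its top entry $f_j$ has true use. By Claim \ref{cl:correct} and Lemma \ref{lem:transfer}, there are $\bar b\supseteq f_j$ with $\bar b\sim_{k-1}r$ and a name $p\sim_k\bar b^\frown j$. With a long enough true $w$, these form a candidate at all large times. Hence at all large times the least candidate has a true string. A candidate with an untrue string is eventually discarded, so eventually we hold one with a true string forever. That string has been tested for $\nu$. Thus $g(i_\nu,t)=1$ for all large $t$, and the round ends after all.
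\end{proof}

\begin{claim}
For every $j$, some entry $f_j$ stays on the stack permanently.
\end{claim}
\begin{proof}
The entry $f_0$ does. Suppose that $f_j$ is permanent, with serial number $\nu$, but that no entry directly above it is. Then infinitely many rounds reach their move with $f_j$ on top, so $g(i_\nu,t)=1$ for infinitely many $t$. Hence some true string is tested for $\nu$. The corresponding candidate is never discarded. By Claim \ref{cl:ends} it produces an entry $f_{j+1}$ with true use. That entry is permanent, a contradiction.
\end{proof}

The permanent entries have true uses, and their union is a map from all of $\N$ onto $\mc{B}$. By Claim \ref{cl:correct}, the outcome of $P_\Sigma$ is the atomic type of this enumeration of $\mc{B}$. Since the outcome is $Y$-computable, $Y$ computes a copy of $\mc{B}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}(1)]
Let $k=n-1$ and $Z=Y^{(k-1)}$, so that $Z\geq_T\zj{2k}$. By the Sacks splitting theorem relative to $Z$ (see \cite{Soare}), $Z'$ is the disjoint union of $Z$-c.e.\ sets $A_0$ and $A_1$ with $(A_i\oplus Z)'\equiv_TZ'$. For each $i$, apply Lemma \ref{lem:generic} to the constant sequences $H_m=\zj{2k-1}$ and $C_m=A_i\oplus Z$. We get two sets with join equivalent to $A_i\oplus Z$, and by \eqref{eq:GL} each of them satisfies $X^{(2k)}\leq_TA_i\oplus Z$. By Proposition \ref{prop:finite}, none of the four sets computes a copy of $\mc{M}$. Their join is equivalent to $Z'=Y^{(n-1)}$.
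\end{proof}

\subsection{Infinite levels}

Here the engineer climbs through the levels below $\alpha\cdot\omega$. Its oracles need not compute the given copy of $\mc{M}$. However, it needs only one piece of information about that copy in each round, and Lemma \ref{lem:generic}(2) provides it.

\begin{proof}[Proof of Theorem \ref{thm:split}(2)]
Let $\Lambda=\alpha\cdot\omega$, and define
\[ \xi_{2j}=\alpha\cdot j,\qquad \xi_{2j+1}=\alpha\cdot j+4,\qquad \theta_n=\widehat{\xi_{n+1}+1}, \]
where we first replace $\alpha$ by the greatest limit ordinal which is at most $\alpha$. This replacement changes neither $\Lambda$ nor the hypothesis on $Y$. Then $\theta_0=10$, $\theta_{2j+1}=\alpha\cdot(j+1)+3$, and $\theta_{2j+2}=\alpha\cdot(j+1)+11$. Put
\[ H_0=\zj{10},\qquad H_{2j+1}=Y^{(\alpha\cdot j+3)},\qquad H_{2j+2}=Y^{(\alpha\cdot j+11)}. \]
Since $Y\geq_T\zj{\alpha}$, we have, uniformly in $n$,
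\begin{equation}\label{eq:chain}
\zj{\theta_n}\leq_TH_n\qquad\text{and}\qquad H_n'\leq_TY^{(\xi_n)}\leq_TH_{n+1}.
\end{equation}
In particular Theorem \ref{thm:game} applies to $G(\vec\xi)$. Apply Lemma \ref{lem:generic} with $C_n=Y^{(\xi_n)}$ to get $X_0\oplus X_1\equiv_TY^{(\Lambda)}$. Let $X$ be either of these sets, with its strings $\rho_n$. Suppose that $X$ computes a copy $\mc{B}$ of $\mc{M}$ with domain $\N$. We show that $Y$ computes a copy, a contradiction.

Fix a number $e$. Given positions $q_0,q_1,\ldots$, we define the \emph{intended move} in each round $n\geq e$, together with finite maps $f_n$. Start with $f_e=\emptyset$. In round $n$, search for the least pair consisting of a tuple $\bar b\in\mc{B}$ and a name $p$ such that
\[ \bar b\supseteq f_n,\qquad \bar b\sim_{\xi_n}q_n,\qquad p\sim_{\xi_{n+1}+1}\bar b^\frown(n-e). \]
The intended move is $(p\res|q_n|,a)$, where $a$ is the last entry of $p$. It is legal. Given $q_{n+1}$, put $f_{n+1}=\bar b\cup\{|q_{n+1}|-1\mapsto n-e\}$.

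As long as the intended moves are made and answered legally, we have
\begin{equation}\label{eq:intended}
f_n\sim_{\xi_n+1}q_n\res\dom f_n.
\end{equation}
This is trivial for $n=e$, and it holds for $n+1$ because $q_{n+1}\res\dom f_{n+1}$ refines $p$. By \eqref{eq:intended} and Lemma \ref{lem:transfer}, the search in round $n$ then succeeds. By Lemma \ref{lem:complexity}, the intended move in round $n$ can be computed from $e$ and $q_0,\ldots,q_n$ using $X^{(\theta_n)}$. By \eqref{eq:GL} and \eqref{eq:chain}, it can be computed using $X\oplus H_n$, uniformly in $n$.

Let $\Sigma_e$ be the strategy which plays $(q_n,0)$ in rounds $n<e$ and plays $\Phi_e^{\rho_n\oplus H_n}(n)$ in rounds $n\geq e$. This uses only the oracle $Y^{(\xi_n)}$ in round $n$. Write $P_{\Sigma_e}=(q_0,q_1,\ldots)$. As this play is effective, \eqref{eq:chain} shows that $H_n$ computes $q_0,\ldots,q_n$ whenever they exist, uniformly in $n$ and $e$. By the recursion theorem we can therefore choose $e$ so that, for $n\geq e$, the computation $\Phi_e^{X\oplus H_n}(n)$ finds $q_0,\ldots,q_n$ and then outputs the intended move in round $n$.

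We claim that $P_{\Sigma_e}$ is infinite and uses the intended moves from round $e$ on. The moves before round $e$ are legal, so $q_e$ exists. Suppose that $n\geq e$, that $q_n$ exists, and that the moves in rounds $e,\ldots,n-1$ were as intended. Then $\Phi_e^{X\oplus H_n}(n)$ converges to the intended move. Since $e\leq n$, Lemma \ref{lem:generic}(2) shows that $\Sigma_e$ makes this move, and so $q_{n+1}$ exists.

The union of the $f_n$ maps $\N$ onto $\mc{B}$. By \eqref{eq:intended}, its atomic type is the outcome of $P_{\Sigma_e}$, which is $Y$-computable. So $Y$ computes a copy of $\mc{B}$.
\end{proof}

\section{Constructing the structures}\label{sec:constructions}

\subsection{Finite levels}

We work with iterated families of sets, as in \cite{KF}. A \emph{$0$-family} is a subset of $\N$, and an \emph{$(r+1)$-family} is a non-empty countable set of $r$-families. An array $(U_{\bar\imath})_{\bar\imath\in\N^r}$ of subsets of $\N$ \emph{represents} an $r$-family: for $r=0$ its only entry, and for $r>0$ the set of families represented by the subarrays obtained by fixing the first index. We say that $X$ \emph{enumerates} $F$ if some uniformly $X$-c.e.\ array represents $F$.

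The first lemma is one step of unfriendly jump inversion, phrased for families. The coding is a simplified form of the one in \cite[Section 3.2]{HT}.

\begin{lemma}\label{lem:inversion}
For each $Z$ there is an operation $F\mapsto F^Z$ from $r$-families to $(r+1)$-families such that:
\begin{enumerate}
\item If $X\oplus Z''$ enumerates $F$, then $X\oplus Z$ enumerates $F^Z$, uniformly.
\item If $Y\geq_TZ'$ and $Y$ enumerates $F^Z$, then $Y'$ enumerates $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_i=\{k:k<|W_i^Z|\}$, so that $\{i:V_i=\N\}$ is $\Pi^0_2(Z)$-complete. Put
\[ a=\{(i,k):k\in V_i\},\qquad c_i=a\cup(\{i\}\times\N),\qquad B=\{\N^2\}\cup\{c_i:V_i\text{ is finite}\}. \]
If $V_i=\N$ then $c_i=a$, while every member of $B$ properly contains $a$. The oracle $Z$ enumerates $B$: for each pair $(i,k)$, enumerate $c_i$, and enlarge it to $\N^2$ if $k$ enters $V_i$. For $U\subseteq\N$ let
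\[ U^Z=\{\{\ell\}\times c:\ell\in\N,\ c\in B\}\cup\{\{\ell\}\times a:\ell\in U\}. \]
For higher families let $F^Z=\{E^Z:E\in F\}$. It suffices to prove (1) and (2) uniformly for $0$-families.

For (1), let $U$ be c.e.\ in $X\oplus Z''$. The condition $\tau\prec Z''$ is $\Sigma^0_3(Z)$. So there are uniformly $X$-c.e.\ sets $J_\ell$ such that $\ell\in U$ if and only if $V_i=\N$ for some $i\in J_\ell$. We enumerate $U^Z$ by listing the sets $\{\ell\}\times c$ for $c\in B$ and the sets $\{\ell\}\times c_i$ for $i\in J_\ell$.

For (2), we have $\ell\in U$ if and only if some member of $U^Z$ is contained in $\{\ell\}\times a$. Since $a\leq_TY$, this is $\Sigma^0_2(Y)$.
\end{proof}

We save a jump over \cite{HT} by starting from Kalimullin's theorem \cite{Kal} instead of Wehner's. We need a uniform relativized version, and so we include a proof.

\begin{lemma}\label{lem:kal}
Let $K(Z)=\{\{e\}\times U: e\in\N,\ U\text{ is cofinite},\ U\neq W_e^{Z'}\}$. Then $Z'$ does not enumerate $K(Z)$, but $X\oplus Z$ does so uniformly whenever $X\nleq_TZ'$.
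\end{lemma}
\begin{proof}
A $Z'$-enumeration would give a computable $h$ with $W_{h(e)}^{Z'}\neq W_e^{Z'}$ for all $e$, contrary to the recursion theorem.

Let $X\nleq_TZ'$. Fix $e$ and a finite set $D$, and let $V=W_e^{Z'}$. The statement $\N\setminus D\neq V$ is $\Sigma^0_3(Z)$, so it is an effective disjunction of $\Pi^0_2(Z)$ statements $Q$. For each such $Q$ we will enumerate a cofinite set $U\neq V$, with $U=\N\setminus D$ if $Q$ is true. Doing this for all $e$, $D$, and $Q$ enumerates $K(Z)$. Fix a $Z$-computable process which \emph{confirms} $Q$ at infinitely many stages exactly when $Q$ is true.

Write $x\in V\iff\exists y\,\forall t\,R(x,y,t)$ with $R\leq_TZ$. Let $w(m,s)$ be the least $\langle x,y\rangle$ such that $x\in\{2m,2m+1\}$ and either $y\geq s$ or $R(x,y,t)$ holds for all $t\leq s$. We say that $w(m,s)$ \emph{points to} $x$. It is non-decreasing in $s$. It converges exactly when $V$ meets $\{2m,2m+1\}$, and then its limit points to an element of $V$.

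We use markers $0,1,\ldots$, of which a finite initial segment is in use at any time, with marker $j$ on a number $m_j$. At each stage $s$ greater than all elements of $D\cup\{0\}$:
\begin{enumerate}
\item If $Q$ is confirmed, remove all markers. Otherwise, if $w(m_j,s)\neq w(m_j,s-1)$ for some $j$, remove all markers after the least such $j$.
\item If $w(m_j,s)$ points to $2m_j+X(j)$ for every remaining marker $j$, put the first unused marker on $s$.
\item Enumerate into $U$ all $x\leq2s+1$, except for the elements of $D$ and the numbers $2m_j+1-X(j)$ for current markers $j$.
\end{enumerate}
A marker \emph{settles} if it is placed and never again removed. The complement of $U$ consists of $D$ and one number for each marker which settles. If $Q$ is true, none settles, and $U=\N\setminus D\neq V$.

Suppose that $Q$ is false. Then marker $0$ settles. If marker $j$ settles on $m_j$, then marker $j+1$ settles exactly when $w(m_j,s)$ converges to a value pointing to $2m_j+X(j)$. If all markers settled, then $Z'$ would compute $X$. Indeed, given $X\res j$, the movements of marker $j$ are $Z$-computable, so $Z'$ finds its final place $m_j$, and then $\lim_sw(m_j,s)$ reveals $X(j)$. So there is a last marker $j$ which settles, and $U$ is cofinite. We have $U\cap\{2m_j,2m_j+1\}=\{2m_j+X(j)\}$. If the same held of $V$, marker $j+1$ would settle. Thus $U\neq V$.
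\end{proof}

\begin{proposition}\label{prop:families}
For each $n\geq1$ there is an $n$-family $F_n$ which $\zj{n}$ does not enumerate, but which every $X\nleq_T\zj{2n-1}$ enumerates, uniformly in $X$ and $n$.
\end{proposition}
\begin{proof}
Let $E_{n-1}=K(\zj{2n-2})$, let $E_j=(E_{j+1})^{\zj{2j}}$ for $j<n-1$, and let $F_n=E_0$. If $X\nleq_T\zj{2n-1}$, then $X\oplus\zj{2j}$ enumerates $E_j$, by downward induction on $j$.

Suppose that $\zj{n}$ enumerates $E_0$. For $j<n-1$ we have $n+j\geq2j+1$, so Lemma \ref{lem:inversion}(2) shows inductively that $\zj{n+j+1}$ enumerates $E_{j+1}$. Hence $\zj{2n-1}$ enumerates $E_{n-1}$, contradicting Lemma \ref{lem:kal}.
\end{proof}

We pass from families to structures by standard codings. The \emph{shuffle} of a non-empty countable set of linear orders is obtained by partitioning $\mathbb{Q}$ into dense sets, one for each order, and replacing each point by the corresponding order. It can be built effectively from any list of the orders, with or without repetitions. A \emph{block} of a linear order is a maximal set in which any two points have only finitely many points of the order between them.

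\begin{lemma}\label{lem:coding}
Let $F$ be an $r$-family.
\begin{enumerate}
\item There is a structure $T(F)$ which has an $X$-computable copy if and only if $X$ enumerates $F$.
\item There is a linear order $L(F)$ such that every $X$ which enumerates $F$ computes a copy of $L(F)$, uniformly, and if $X$ computes a copy of $L(F)$ then $X'''$ enumerates $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $T(U)$, for a $0$-family $U$, be a root with one child of colour $\ell$ for each $\ell\in U$. For a higher family $F$, let $T(F)$ be a root to which we attach infinitely many copies of $T(E)$ for each $E\in F$. An array gives a copy by repeating each subarray infinitely often, and a copy gives an array by listing children.

For (2), let $L(U)$ be the shuffle of the finite orders of sizes $1$ and $2\ell+3$ for $\ell\in U$. For an $(s+1)$-family $F$, let $L(F)$ be the shuffle of the orders
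\[ (4s+2)+L(E)+(4s+4),\qquad E\in F. \]
This is effective in an enumeration. Shuffles have no endpoints, so the blocks are exactly the finite orders inserted in this definition. In an $X$-computable copy, $X''$ finds the blocks and their sizes. Then $X'''$ matches each block of size $4s+2$ with the first block of size $4s+4$ to its right, and so lists the intervals $L(E)$. Repeating this inside these intervals, and finally reading off the odd block sizes, $X'''$ enumerates $F$.
\end{proof}

\subsection{Infinite levels}

The next proposition is a version of the non-low$_\beta$ constructions of \cite{GHKMMS,GMS}. We give the proof because we need linear orders, limit ordinals, and uniformity. We use the following instance of the Ash--Knight theorem on pairs of structures \cite{AK90,AK00}. Uniformly in $\gamma\geq1$ and a $\Sigma^0_1(\zj{\gamma})$ statement, one can build a computable linear order of type $\omega^\gamma\cdot2$ if the statement is true, and of type $\omega^\gamma$ if it is false. Moreover, given a $Y$-computable order of one of these two types, $Y^{(2\gamma+2)}$ can uniformly tell which it is.

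\begin{proposition}\label{prop:limit}
For each computable limit ordinal $\Lambda$ there is a linear order $L_\Lambda$ such that every $X\nleq_T\zj{\Lambda}$ computes a copy of $L_\Lambda$, uniformly in $X$ and $\Lambda$, and no $Y$ with $Y^{(\Lambda)}\leq_T\zj{\Lambda}$ computes a copy.
\end{proposition}
\begin{proof}
Choose $1\leq\gamma_0<\gamma_1<\cdots$ with limit $\Lambda$. Let $V_e$ be the $e$th set c.e.\ in $\zj{\Lambda}$. Let $V_{e,m}$ be the finite part enumerated in $m$ steps using only the columns up to $\gamma_m$. Let $\pi\langle\ell,s\rangle=\ell$, and call a finite set $F$ \emph{good for $e$} if $\pi[F]\neq V_e$. Define
\[ L_{e,F}=\sum_{m\in\N}\bigl(\mathbb{Q}+(\langle e,m\rangle+2)+\mathbb{Q}+O_m\bigr),\qquad O_m=\begin{cases}\omega^{\gamma_m}\cdot2&m\in F,\\ \omega^{\gamma_m}&m\notin F.\end{cases} \]
Let $L_\Lambda$ be the shuffle of all the $L_{e,F}$ with $F$ good for $e$.

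Suppose that $Y$ computes a copy. The finite blocks of size at least two are exactly the displayed ones. Given $e$, a fixed finite number of jumps of $Y$ can find a block of size $\langle e,0\rangle+2$, the successive such finite blocks to its right, and the orders $O_m$ between them. So $Y^{(\Lambda)}$ enumerates, uniformly in $e$, a set $\pi[F]\neq V_e$. By the recursion theorem, $Y^{(\Lambda)}\nleq_T\zj{\Lambda}$.

Now let $X\nleq_T\zj{\Lambda}$, so that $A=X\oplus\overline X$ is not c.e.\ in $\zj{\Lambda}$. Given $e$, $m_0$, and $D\subseteq[0,m_0)$, define $F$ by $F\cap[0,m_0)=D$ and, for $m\geq m_0$,
\[ m\in F\iff \pi[F\cap[0,m)]=V_{e,m}\ \text{ and }\ \pi(m)=\min(A\setminus V_{e,m}). \]
If $F$ were infinite, then $V_e=\pi[F]=\pi[D]\cup A$, which is impossible. If $F$ were finite with $\pi[F]=V_e$, then arbitrarily large $m$ would enter $F$. So $F$ is good for $e$. If $D$ is itself good for $e$, then $F=D$ when $m_0$ is large enough.

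Whether $m\in F$ is decided by $\zj{\gamma_m}$ from the string $A\res(m+1)$. So $X$ can compute an index for a computable copy of $O_m$. Thus $X$ lists copies of exactly the orders $L_{e,F}$ with $F$ good for $e$, and it computes their shuffle.
\end{proof}

\section{Which levels give degree spectra}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
For (2)$\Rightarrow$(1) we may assume that $\beta=\alpha^*$. The case $\alpha=0$ is the Slaman--Wehner theorem. For finite $\alpha=n\geq1$, use $T(F_n)$. For infinite $\alpha$, use $L_{\alpha\cdot\omega}$, noting that $\alpha+\alpha\cdot\omega=\alpha\cdot\omega$.

Conversely, let $\mc{M}$ be as in (1). Clearly $\beta\geq\alpha$, which settles the cases $\alpha\leq1$. Let $\alpha\geq2$. The spectrum of $\mc{M}$ is co-countable, so Theorem \ref{thm:split} applies with $Y=\zj{\alpha}$. It shows that $\zj{\alpha^*}$ is equivalent to a finite join of sets which compute no copy of $\mc{M}$. Each of these is computable from $\zj{\beta}$, and so $\alpha^*\leq\beta$.
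\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideals}]
If $I$ were comeager, every set would be the symmetric difference of two members of $I$, and the spectrum would be empty. So the spectrum is non-meager and Theorem \ref{thm:split} applies.

Suppose that $\lambda>2$, and let $A\in I$. Part (1) of that theorem, with $Y=A\oplus\emptyset''$ and $n=2$, gives $A'\in I$. So $I$ is closed under the jump and $\lambda\geq\omega$. If $\omega\leq\alpha<\lambda$, part (2) with $Y=A\oplus\zj{\alpha}$ gives $A^{(\alpha\cdot\omega)}\in I$. This proves the closure statement, and shows that $\alpha\cdot\omega<\lambda$.

Hence if $\lambda>\omega$, then $\lambda$ is closed under addition, so $\lambda=\omega^\delta$ with $\delta\geq2$. If $\delta=\gamma+1$, then $\alpha=\omega^\gamma$ gives $\alpha\cdot\omega=\lambda$, a contradiction. So $\delta$ is a limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levels}]
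The ideal $I_\lambda$ has height $\lambda$, so the condition is necessary by Theorem \ref{thm:ideals}. For sufficiency, the cases $\lambda=1,2$ are the cases $\alpha=\beta=0,1$ of Theorem \ref{thm:bounds}. For $\lambda=\ock$, Greenberg, Montalb\'an, and Slaman \cite{GMS} give a linear order whose spectrum is the non-hyperarithmetic sets.

For $\lambda=\omega$, let
\[ L=\sum_{n\geq1}\bigl(1+L(F_n)\bigr). \]
By Proposition \ref{prop:families} and Lemma \ref{lem:coding}, a non-arithmetic set computes the summands uniformly, and so it computes a copy of $L$. Each $L(F_n)$ is the interval between two points of $L$. So if $X$ computes a copy of $L$, then $X'''$ enumerates every $F_n$. Thus $X'''\nleq_T\zj{n}$ for all $n$, and $X$ is not arithmetic.

Finally, let $\lambda=\omega^\delta$ for a computable limit ordinal $\delta$. Choose a computable sequence $1\leq\delta_0<\delta_1<\cdots$ with limit $\delta$, put $\Lambda_n=\omega^{\delta_n}$, and let
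\[ L=\sum_{n\in\N}\bigl(1+L_{\Lambda_n}\bigr). \]
Every $X\notin I_\lambda$ computes a copy of $L$ by Proposition \ref{prop:limit}. If $X\leq_T\zj{\alpha}$ with $\alpha<\lambda$, choose $n$ with $\alpha<\Lambda_n$. Then $\alpha+\Lambda_n=\Lambda_n$, so $X^{(\Lambda_n)}\leq_T\zj{\Lambda_n}$. Hence $X$ computes no copy of $L_{\Lambda_n}$, and therefore no copy of $L$.
\end{proof}

\end{document}
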